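\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\be}{\mathbf{e}}
\DeclareMathOperator{\adj}{adj}

\title{The smallest realisation numbers in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A minimally rigid graph has finitely many realisations with given generic edge lengths, and it is natural to ask how small this number can be.
We show that the answer depends polynomially on the dimension.
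Every minimally $d$-rigid graph with $n$ vertices has at least $2^{n/(27d^3)-2}$ complex realisations, while for large $n$ some have only $2^{O(n\log d/d)}$.
In particular, the bound conjectured by Jackson and Owen in the plane has no analogue whose base is greater than one and independent of $d$.
We also prove a lower bound for real realisations in every dimension: if $m$ vertices have degree at most $d+1$, then some generic edge lengths admit at least $2^{m/(3d)-2}$ real realisations.
This exponent is optimal up to a factor $O(\log d)$.
Both lower bounds come from flattening a framework along a large family of parallel edges.
\end{abstract}

{\small \noindent \textbf{MSC2020:} 52C25, 05C10, 14P05}

{\small \noindent \textbf{Keywords:} rigid graph, realisation number, real realisations, parallel edges, complete bipartite graph}

\section{Introduction}\label{sec:intro}

Let $G=(V,E)$ be a finite simple graph.
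A \emph{realisation} of $G$ is a map $p$ from $V$ to $\RR^d$ or $\CC^d$, and the pair $(G,p)$ is a \emph{framework}.
Two realisations are \emph{equivalent} if they give each edge the same squared length, and \emph{congruent} if they differ by an isometry.
A realisation is \emph{generic} if its coordinates are algebraically independent over $\QQ$.
The graph is \emph{$d$-rigid} if the realisations equivalent to a generic one fall into finitely many congruence classes.
It is \emph{minimally $d$-rigid} if it loses this property whenever an edge is deleted.

There are two ways of counting these classes.
Over $\CC$ their number is the same for all generic realisations, and is called the \emph{$d$-realisation number} $c_d(G)$.
Over $\RR$ it varies, and its maximum over generic realisations is the \emph{real $d$-realisation number} $r_d(G)$.
Thus $r_d(G)\le c_d(G)$.

Jackson and Owen \cite{JO} conjectured that $c_2(G)\ge 2^{n-3}$ for every minimally $2$-rigid graph with $n$ vertices, and proved this for planar graphs.
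Dewar, Nixon and Smith \cite{DNS} showed that a vertex split at least doubles both realisation numbers of a minimally $d$-rigid graph.
It follows that $r_d(G)\ge 2^{n-d-1}$ for all graphs built from $K_{d+1}$ by vertex splits, and in particular for triangulated spheres when $d=3$.
This bound does not hold for all graphs: Grasegger, Koutschan and Tsigaridas \cite{GKT} found a minimally $3$-rigid graph with $8$ vertices and $c_3(G)=12$.
Grasegger \cite{Gra} obtained further upper bounds on the smallest realisation number by gluing graphs found by computer.
These examples leave open how far the base $2$ can fall as $d$ grows.

\subsection{Our contributions}

Throughout the paper $d\ge2$, and all graphs have $n\ge d+1$ vertices.

\subsubsection{Dependence on the dimension}

Let $\mu_d(n)$ be the smallest value of $c_d(G)$ over the minimally $d$-rigid graphs with $n$ vertices.

\begin{theorem}\label{thm:main}
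For all $d\ge 2$ and $n\ge d+1$,
\[
\frac{n}{27d^3}-2\;\le\;\log_2\mu_d(n)\;\le\;\frac{5\log_2(d+2)}{d}\,n+d^2 .
\]
\end{theorem}

So the best base for a lower bound valid for all minimally $d$-rigid graphs is $1+d^{-\Theta(1)}$.
It tends to $1$, but only polynomially fast.
The upper bound comes from a complete bipartite graph with $n=\binom{d+2}{2}$ vertices and only $2^{O(\sqrt n\log n)}$ realisations (Proposition~\ref{prop:bipartite}).

\subsubsection{Real realisations}

A vertex split needs an edge that lies in $d-1$ triangles.
Our bound for real realisations needs only a condition on degrees.

\begin{theorem}\label{thm:real}
Let $G$ be a minimally $d$-rigid graph with $m$ vertices of degree at most $d+1$. Then
\[
\log_2 r_d(G)\ge \frac{m}{3d}-2 .
\]
Conversely, for each $d$ there are such graphs, with $m$ arbitrarily large, for which
\[
\log_2 r_d(G)\le\log_2c_d(G)\le \frac{10\log_2(d+2)}{d}\,m .
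\]
\end{theorem}

Both lower bounds rest on one geometric fact (Theorem~\ref{thm:parallel}).
If $G$ has an infinitesimally rigid realisation with $k$ parallel edges, then $c_d(G)\ge2^{k-1}$.
If these edges can moreover be shrunk to length zero in a non-degenerate way, then $r_d(G)\ge 2^{k-1}$.
Edges of length zero are also central to the vertex splitting theorems of \cite{JO,DNS}.
There the common neighbours of an edge confine it to a line. Here the same effect is produced, for all the edges at once, by an affine map that flattens the whole framework.

These results fall short of a complete answer in two respects.
We do not prove that $r_d(G)$ is exponential in $n$ for \emph{every} minimally $d$-rigid graph, and we do not close the gap between $d^{-3}$ and $d^{-1}\log d$ in Theorem~\ref{thm:main}.

\subsection{Layout of paper}

Section~\ref{sec:prelims} fixes notation and records the known results that we use.
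Section~\ref{sec:parallel} turns parallel edges into realisations.
In Section~\ref{sec:finding} we find many parallel edges, which gives the two lower bounds.
Section~\ref{sec:few} constructs the graphs that give the two upper bounds.

\section{Preliminaries}\label{sec:prelims}

On both $\RR^d$ and $\CC^d$ we use the bilinear form $a\cdot b=\sum_ia_ib_i$, and write $\|a\|^2=a\cdot a$.
The standard basis is $\be_1,\dots,\be_d$.
We orient the edges of $G$ arbitrarily, and for a function $q$ on $V$ and an edge $e=uv$ we put $q_e=q(u)-q(v)$.

\subsection{Rigidity matrices}

Given a vector $z_e\in\RR^d$ for each edge, let $R(z)$ be the $|E|\times dn$ matrix of the linear map
\[
(\RR^d)^V\to\RR^E,\qquad q\mapsto (z_e\cdot q_e)_{e\in E}.
\]
The choice $z_e=p_e$ gives the \emph{rigidity matrix} $R(G,p)$.
By the theorem of Asimow and Roth \cite{AR}, $G$ is minimally $d$-rigid if and only if $|E|=dn-\binom{d+1}2$ and $R(G,p)$ has rank $|E|$ for some, equivalently every generic, $p$.

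We use the following standard facts; see \cite{Whi96}.
A minimally $d$-rigid graph is connected and has minimum degree at least $d$, and any $k\ge d$ of its vertices span at most $dk-\binom{d+1}2$ edges.
If its rigidity matrix at $p$ has rank $|E|$, then $p$ affinely spans $\RR^d$.
The union of two $d$-rigid graphs with at least $d$ common vertices is $d$-rigid.

\subsection{Realisation numbers}

Let $G$ be minimally $d$-rigid and choose distinct vertices $v_1,\dots,v_d$.
Following \cite{DG,DNS}, we work with the \emph{pinned} realisations and the \emph{pinned rigidity map}:
\[
X=\{q\in(\CC^d)^V: q(v_k)_j=0\text{ whenever } j\ge k\},\qquad
f:X\to\CC^E,\quad q\mapsto\big(\tfrac12\|q_e\|^2\big)_{e\in E}.
\]
Note that $X$ is a coordinate subspace of dimension $|E|$.
Changing the sign of a coordinate of $\CC^d$ preserves $X$ and every fibre of $f$.
A \emph{$0$-extension} adds a new vertex of degree $d$.

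\begin{lemma}[{\cite[Lemmas 3.2 and 7.1]{DG}, \cite[Lemmas 2.5, 2.9 and 4.1]{DNS}}]\label{lem:known}
Let $G$ be minimally $d$-rigid.
\begin{enumerate}
\item[(i)] For all $\lambda$ in a non-empty Zariski open subset of $\CC^E$, we have $|f^{-1}(\lambda)|=2^dc_d(G)$.
\item[(ii)] Every realisation equivalent to a generic realisation is congruent to a generic realisation.
\item[(iii)] A $0$-extension $G'$ of $G$ is minimally $d$-rigid and has $c_d(G')=2c_d(G)$.
\end{enumerate}
\end{lemma}

We call a point \emph{regular} for a map if the derivative of the map is invertible there.

\begin{lemma}\label{lem:regular}
If some fibre of $f$ contains $N$ regular points, then $2^dc_d(G)\ge N$.
If these points are real, then $2^dr_d(G)\ge N$.
\end{lemma}

\begin{proof}
By the inverse function theorem, all nearby fibres have at least $N$ points.
The first statement now follows from Lemma~\ref{lem:known}(i).

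In the real case, all nearby fibres over $\RR^E$ have at least $N$ real points.
The real points of $X$ that are congruent to generic realisations are dense among the real points of $X$, so one of these fibres contains such a point.
By Lemma~\ref{lem:known}(ii), the vertices $v_1,\dots,v_d$ are affinely independent at every point of that fibre.
Two congruent real points of the fibre therefore differ only by sign changes of the $d$ coordinates.
Hence the real points represent at least $N/2^d$ congruence classes.
\end{proof}

\section{Parallel edges}\label{sec:parallel}

We allow an edge of length zero to remember a direction, as in Whiteley's proof that vertex splitting preserves rigidity \cite{Whi90}.

\begin{definition}\label{def:aligned}
Let $G=(V,E)$ be minimally $d$-rigid, let $p:V\to\RR^d$, let $F\subseteq E$, and let $\theta\in\RR^d$ be non-zero.
The triple $(p,F,\theta)$ is \emph{aligned} if:
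\begin{enumerate}
\item[(A1)] $p_e\in\RR\theta$ for every $e\in F$;
\item[(A2)] the image of $p$ in $\RR^d/\RR\theta$ affinely spans that space;
\item[(A3)] $R(z)$ has rank $|E|$, where $z_e=\theta$ for $e\in F$ and $z_e=p_e$ for $e\notin F$.
\end{enumerate}
\end{definition}

For example, if $R(G,p)$ has rank $|E|$ and the edges in $F$ are parallel to $\theta$, then $(p,F,\theta)$ is aligned.

\begin{theorem}\label{thm:parallel}
Let $G$ be minimally $d$-rigid and let $(p,F,\theta)$ be aligned. Then $c_d(G)\ge2^{|F|-1}$.
If in addition $p_e=0$ for every $e\in F$, then $r_d(G)\ge 2^{|F|-1}$.
\end{theorem}

The proof uses the second-order expansion of the edge lengths at a flat framework, which also underlies the count of folding branches of flat origami in \cite{CS}.
The point here is that an edge perpendicular to the flattening hyperplane contributes a perfect square to this expansion.

\begin{proof}
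If $M$ is an invertible matrix, then $R(Mz)q=R(z)(M^{\top}q)$.
So we may replace $p$ by $Mp+b$ and $\theta$ by $M\theta$ without affecting the hypotheses.
By (A2), we can therefore choose the vertices $v_1,\dots,v_d$ and the coordinates so that
\[
\theta=\be_d,\qquad p(v_1)=0,\qquad p(v_{i+1})=\be_i\quad(1\le i\le d-1).
\]
In particular $p\in X$. Let $z$ be as in (A3).

\begin{claim}\label{claim:invertible}
The restriction of $R(z)$ to $X$ is invertible.
\end{claim}

\begin{proof}[Proof of claim]
Let $A$ be skew-symmetric and let $b\in\CC^d$.
Each $p_e$ is a multiple of $z_e$, so $z_e\cdot Ap_e=0$, and hence $Ap+b\in\ker R(z)$.
Suppose that $Ap+b\in X$.
The conditions at $v_1$ give $b=0$, and those at $v_{i+1}$ give $A_{ji}=0$ for $j>i$. Thus $A=0$.
The vectors $Ap+b$ therefore form a subspace of $\ker R(z)$ of dimension $\binom{d+1}2$ which is complementary to $X$.
So restricting to $X$ does not change the rank, which is $|E|=\dim X$.
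\end{proof}

Write points of $X$ as pairs $(u,w)$, where $u:V\to\CC^{d-1}$ records the first $d-1$ coordinates and $w:V\to\CC$ records the last.
In this notation let $p=(x,y)$.
For $t\in\RR$ define $\phi_t:X\to\CC^E$ by
\[
\phi_t(u,w)_e=x_e\cdot u_e+\tfrac12w_e^2+\tfrac12t^2\|u_e\|^2 .
\]
Expanding the squared lengths gives
\begin{equation}\label{eq:flatten}
f(x+t^2u,\,tw)=f(x,0)+t^2\phi_t(u,w).
\end{equation}

By (A1), we have $x_e=0$ for $e\in F$, and so $\phi_0(u,w)_e=\frac12w_e^2$ for these edges.
Hence $\phi_0=s\circ\psi$, where
\[
\psi(u,w)_e=\begin{cases}w_e& e\in F,\\ x_e\cdot u_e+\frac12w_e^2& e\notin F,\end{cases}
\qquad\qquad
s(\lambda)_e=\begin{cases}\frac12\lambda_e^2& e\in F,\\ \lambda_e& e\notin F.\end{cases}
\]
The derivative of $\psi$ at $(0,y)$ is the restriction of $R(z)$ to $X$.
By Claim~\ref{claim:invertible}, $(0,y)$ is a regular point of $\psi$.

\begin{claim}\label{claim:signs}
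Some fibre of $\phi_0$ contains $2^{|F|}$ regular points. If $p_e=0$ for all $e\in F$, these points can be taken to be real.
\end{claim}

\begin{proof}[Proof of claim]
For $\sigma\in\{\pm1\}^F$ and $\lambda\in\CC^E$, let $\sigma\lambda$ be obtained by multiplying $\lambda_e$ by $\sigma_e$ for each $e\in F$.
Let $\Omega$ be the image under $\psi$ of its set of regular points.
It suffices to find $\lambda$ such that $\lambda_e\ne0$ for all $e\in F$ and $\sigma\lambda\in\Omega$ for all $\sigma$.
Indeed, the $2^{|F|}$ points $\sigma\lambda$ are then distinct regular points of $s$ with the same image, and we can take a regular $\psi$-preimage of each.

The set $\Omega$ is constructible and contains a Euclidean neighbourhood of $\psi(0,y)$.
It therefore contains a non-empty Zariski open set, and a general $\lambda$ has the required properties.

Now suppose that $p_e=0$ for all $e\in F$.
Then $\lambda^0=\psi(0,y)$ is real and has $\lambda^0_e=y_e=0$ for $e\in F$, so it is fixed by every $\sigma$.
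By the inverse function theorem, every point of some ball in $\RR^E$ centred at $\lambda^0$ has a real regular preimage.
This ball is invariant under every $\sigma$, and we choose $\lambda$ in it with $\lambda_e\ne0$ for $e\in F$.
\end{proof}

Let $\phi_0^{-1}(\nu)$ be the fibre given by Claim~\ref{claim:signs}.
By the implicit function theorem, for small $t>0$ the fibre $\phi_t^{-1}(\nu)$ contains $2^{|F|}$ regular points close to those of the claim. They are real in the real case.
By \eqref{eq:flatten}, their images under $(u,w)\mapsto(x+t^2u,tw)$ are $2^{|F|}$ regular points in a single fibre of $f$.

At each of these points, the $i$-th coordinate of $v_{i+1}$ is close to $1$ for $1\le i\le d-1$.
Changing the signs of the first $d-1$ coordinates therefore gives $2^{|F|+d-1}$ distinct regular points in the same fibre.
Lemma~\ref{lem:regular} completes the proof.
\end{proof}

\section{Making many edges parallel}\label{sec:finding}

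To apply Theorem~\ref{thm:parallel} we must reach a very special position without lowering the rank of the rigidity matrix.
We move one vertex at a time, and each time offer it a short list of directions.
The list is the same for all vertices, so some direction is used many times.

\subsection{Arbitrary graphs}

For a vertex of bounded degree, a suitable list is supplied by the dimension argument of Heintz and Schnorr \cite{HS} for testing polynomial identities.
Let $\mathcal P_k$ be the set of polynomials of the form
\[
g(t_1,\dots,t_d)=\det(M_0+t_1M_1+\dots+t_dM_d),\qquad M_0,\dots,M_d\in\CC^{k\times k}.
\]

\begin{lemma}\label{lem:hitting}
There is a set $\Theta\subset\RR^d\setminus\{0\}$ with $|\Theta|\le(d+1)k^2$ such that no non-zero polynomial in $\mathcal P_k$ vanishes on all of $\Theta$.
\end{lemma}

\begin{proof}
Let $Z_0$ be the Zariski closure of $\mathcal P_k$ in the space of polynomials of degree at most $k$.
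It is a cone, that is, it is closed under scalar multiplication, and its dimension is at most $(d+1)k^2$.

Suppose that we have defined a closed cone $Z_j\neq\{0\}$.
Choose a non-zero polynomial from each of its irreducible components, and a non-zero point $\theta_j\in\RR^d$ at which none of these polynomials vanishes.
Then $Z_{j+1}=\{g\in Z_j:g(\theta_j)=0\}$ is a closed cone containing no component of $Z_j$, so $\dim Z_{j+1}<\dim Z_j$.
After at most $(d+1)k^2$ steps we reach $\{0\}$. Let $\Theta$ consist of the chosen points.
\end{proof}

\begin{proposition}\label{prop:complex}
Let $G$ be minimally $d$-rigid, and suppose that $m$ of its vertices have degree at most $k$, where $k\ge d$. Then
\[
\log_2c_d(G)\ge\frac{m-1}{(d+1)k^2}-1 .
\]
\end{proposition}

\begin{proof}
Take $\Theta$ from Lemma~\ref{lem:hitting}.
Choose a real realisation $p$ and an $|E|\times|E|$ minor $\Delta$ of the rigidity matrix that is non-zero at $p$.
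Fix a rooted spanning tree of $G$.
We process the non-root vertices of degree at most $k$ in order of increasing depth, keeping $\Delta$ non-zero.

Let $v$ be the next vertex and let $v'$ be its parent.
Keep all other vertices at their current positions, and let $g(t)$ be the value of $\Delta$ when $v$ is placed at $p(v')+t$.
The polynomial $g$ is non-zero, since it does not vanish at the current position of $v$.
The rows of the edges at $v$ are affine functions of $t$. The remaining rows are constant and linearly independent.
Constant column operations therefore express $g$ as a constant multiple of a determinant of size $\deg v$ whose entries are affine in $t$.
Scaling a row and padding with an identity block shows that $g\in\mathcal P_k$.
Hence $g(\theta)\ne0$ for some $\theta\in\Theta$, and we move $v$ to $p(v')+\theta$.
Neither $v$ nor $v'$ moves afterwards.

At the end, $R(G,p)$ has rank $|E|$ and at least $m-1$ edges $e$ satisfy $p_e\in\pm\Theta$.
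So there are $\theta\in\Theta$ and a set $F$ of at least $(m-1)/|\Theta|$ edges parallel to $\theta$.
The triple $(p,F,\theta)$ is aligned, and Theorem~\ref{thm:parallel} applies.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}]
Let $G$ be minimally $d$-rigid.
The numbers $\deg v-d$ are non-negative and their sum is $2|E|-dn<dn$.
So fewer than $n/2$ vertices have degree greater than $3d$.
Proposition~\ref{prop:complex} with $k=3d$ gives
\[
\log_2c_d(G)\ge\frac{n-2}{18d^2(d+1)}-1\ge\frac{n}{27d^3}-2,
\]
where we used $18d^2(d+1)\le27d^3$ for $d\ge2$.
\end{proof}

\subsection{Vertices of degree at most $d+1$}

For these vertices the $d$ coordinate directions are enough, and the chosen edge can be given length zero.
The reason is that the determinant $\Delta$, which is a multiple of the pure condition of White and Whiteley \cite{WW}, is at most quadratic in the position of such a vertex.

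\begin{proposition}\label{prop:real}
Let $G$ be minimally $d$-rigid, and let $I$ be a set of pairwise non-adjacent vertices of degree at most $d+1$.
Then $\log_2r_d(G)\ge |I|/d-1$.
\end{proposition}

\begin{proof}
We may assume that $I$ is non-empty.
Let $p$ be real and generic, and orient every edge meeting $I$ away from $I$.
The vectors $p_e$ at any vertex span $\RR^d$, and no edge meets $I$ twice.
So the $d|I|$ columns of $R(G,p)$ indexed by $I$ are linearly independent.
Extend them to $|E|$ independent columns, and let $\Delta(z)$ be the minor of $R(z)$ on these columns.
Then $\Delta$ is linear in each $z_e$, and
\begin{equation}\label{eq:span}
\Delta(z)=0\quad\text{if, for some $v\in I$, the vectors $z_e$ of the edges at $v$ do not span $\RR^d$.}
\end{equation}

Start with $z_e=p_e$ for all edges.
We treat the vertices $v\in I$ in turn, changing $z$ only on the edges at $v$ and keeping $\Delta(z)\ne0$.
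Let $e_1,\dots,e_k$ be the edges at $v$, where $k\in\{d,d+1\}$, and let $a_1,\dots,a_k$ be the positions under $p$ of their other ends.
These points are affinely independent.
Let $g(t)$ be the value of $\Delta$ when each $z_{e_i}$ is replaced by $t-a_i$.
Then $g(p(v))\neq0$, while $g(a_i)=0$ for every $i$.

\begin{claim}
There are $i\le k$ and $j\le d$ such that $\partial_jg(a_i)\ne0$.
\end{claim}

\begin{proof}[Proof of claim]
Expand $g$ by multilinearity.
In a term where $t$ appears $l\ge1$ times, the vectors at $v$ span a space of dimension at most $k-l+1$.
By \eqref{eq:span}, the degree of $g$ is therefore at most $k-d+1$.
Also $g$ is not constant.
If $k=d$, its gradient is thus a non-zero constant.
If $k=d+1$, its gradient is a non-zero affine map, which cannot vanish at $d+1$ affinely independent points.
\end{proof}

Apply the product rule to $\partial_jg(a_i)$.
Every term vanishes except the one in which the row of $e_i$ is differentiated, because that row is zero at $t=a_i$.
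Hence $\partial_jg(a_i)$ is the value of $\Delta$ when
\[
z_{e_i}=\be_j,\qquad z_{e_l}=a_i-a_l\quad(l\ne i).
\]
We make this change to $z$, and record $e(v)=e_i$, $a(v)=a_i$ and $j(v)=j$.

Let $z^*$ be the final value of $z$.
Choose $j$ so that $I'=\{v\in I:j(v)=j\}$ has at least $|I|/d$ elements, and put $F=\{e(v):v\in I'\}$.
For $\varepsilon>0$ define
\[
p^\varepsilon(v)=\begin{cases}a(v)& v\in I',\\ a(v)+\varepsilon\,\be_{j(v)}& v\in I\setminus I',\\ p(v)& v\notin I.\end{cases}
\]
Then $p^\varepsilon_e=0$ for $e\in F$, so the triple $(p^\varepsilon,F,\be_j)$ satisfies (A1).
It satisfies (A2) because there are at least $d$ vertices outside $I$, and they are in generic position.
If $z^\varepsilon$ denotes the vectors in (A3) for this triple, then
\[
\Delta(z^\varepsilon)=\varepsilon^{|I\setminus I'|}\big(\Delta(z^*)+O(\varepsilon)\big),
\]
which is non-zero for small $\varepsilon$.
So the triple is aligned, and Theorem~\ref{thm:parallel} gives $r_d(G)\ge2^{|I'|-1}$.
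\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:real}]
We may assume that $m>d$.
Let $S$ consist of $m-d$ vertices of degree at most $d+1$, and let $i(S)$ be the number of edges with both ends in $S$.
There are at least $d$ vertices outside $S$, and they span at most $d(n-|S|)-\binom{d+1}2$ edges.
So at least $d|S|$ edges meet $S$.
On the other hand, at most $(d+1)|S|-i(S)$ edges meet $S$.
Thus $i(S)\le|S|$, and the graph induced by $S$ has average degree at most $2$.
By Tur\'an's theorem it has an independent set $I$ with $|I|\ge(m-d)/3$.
Proposition~\ref{prop:real} now gives $\log_2r_d(G)\ge m/(3d)-4/3$.
\end{proof}

\section{Graphs with few realisations}\label{sec:few}

\subsection{A complete bipartite graph}

The work of Bolker and Roth \cite{BR} shows that, for $a,b\ge d+1$, the graph $K_{a,b}$ is $d$-rigid if and only if $a+b\ge\binom{d+2}2$; see also \cite{Whi84}.
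Let $H$ be the complete bipartite graph with parts $A$ and $B$, where $|A|=d+1$ and $|B|=\binom{d+1}2$.
It has $\binom{d+2}2$ vertices and
\[
(d+1)\binom{d+1}2=d\binom{d+2}2-\binom{d+1}2
\]
edges, so it is minimally $d$-rigid.
It has few realisations because, in suitable coordinates, each vertex of $B$ imposes a \emph{linear} condition on the shape of $A$.

\begin{proposition}\label{prop:bipartite}
We have $c_d(H)\le(d+2)^{2d+3}$.
\end{proposition}

\begin{proof}
Equip $\CC\times\CC^d\times\CC$ with the non-degenerate symmetric form
\[
\langle(\alpha,a,\beta),(\alpha',a',\beta')\rangle=\alpha\beta'+\beta\alpha'-2a\cdot a'.
\]
Put $\omega=(0,0,1)$, and $\hat a=(1,a,\|a\|^2)$ for $a\in\CC^d$.
Then $\langle\hat a,\hat b\rangle=\|a-b\|^2$.
The vectors $\hat a$ are exactly the vectors $\xi$ with $\langle\xi,\xi\rangle=0$ and $\langle\omega,\xi\rangle=1$.

Fix the squared edge lengths of a generic realisation of $H$. They are algebraically independent, as $H$ is minimally $d$-rigid.
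For $b\in B$, let $h_b\in\CC^{d+2}$ consist of a $1$ followed by the squared lengths of the $d+1$ edges at $b$.

Take any realisation with these lengths, and let $a_1,\dots,a_{d+1}$ be the positions of the vertices in $A$.
They are affinely independent by Lemma~\ref{lem:known}(ii), so $\omega,\hat a_1,\dots,\hat a_{d+1}$ is a basis.
Let $C=(C_{ij})_{0\le i,j\le d+1}$ be its Gram matrix, which is the Cayley--Menger matrix of $A$.
It is symmetric and invertible, and
\begin{equation}\label{eq:CM}
C_{ii}=0\quad(0\le i\le d+1),\qquad C_{0i}=1\quad(1\le i\le d+1).
\end{equation}
There is a unique vector $\xi$ whose products with this basis are the entries of $h_b$, and it has $\langle\xi,\xi\rangle=h_b^{\top}C^{-1}h_b$.
So $b$ has at most one possible position, and it has one exactly when
\begin{equation}\label{eq:linear}
h_b^{\top}C^{-1}h_b=0 .
\end{equation}

The matrix $C$ determines the simplex $a_1,\dots,a_{d+1}$ up to congruence, and hence the whole realisation.
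Conversely, any invertible symmetric $C$ satisfying \eqref{eq:CM} is the Gram matrix of some basis.
By Witt's theorem we may take the first basis vector to be $\omega$, and the others then have the form $\hat a_i$.
Thus $c_d(H)$ is the number of invertible symmetric matrices $C$ that satisfy \eqref{eq:CM}, and \eqref{eq:linear} for every $b\in B$.

We count these matrices using the unknown $Z=C^{-1}$.
The equations \eqref{eq:linear} are linear in $Z$.
They are independent, since the $h_b$ are generic among vectors $h$ with first entry $1$, and the matrices $hh^{\top}$ for such $h$ span all symmetric matrices.
So they define a linear space of dimension
\[
\binom{d+3}2-\binom{d+1}2=2d+3.
\]
On the part of this space where $\det Z\ne0$, the conditions \eqref{eq:CM} are equivalent to
\[
\adj(Z)_{ii}=0\quad(0\le i\le d+1),\qquad \adj(Z)_{0i}=\det Z\quad(1\le i\le d+1).
\]
These are $2d+3$ equations of degree at most $d+2$.
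Their solutions with $\det Z\ne0$ are finite in number, and hence isolated.
By B\'ezout's theorem there are at most $(d+2)^{2d+3}$ of them.
\end{proof}

\subsection{Gluing}

We obtain large graphs by the fan construction of \cite{BS,GKT}.
This needs a clique on which to glue.
Start with an edge of $H$ and enlarge it to a clique $K$ on $d$ vertices by $d-2$ successive $0$-extensions, joining each new vertex to the current clique and to enough further vertices of $A$.
Call the resulting graph $H'$.
By Lemma~\ref{lem:known}(iii), it is minimally $d$-rigid and $c_d(H')=2^{d-2}c_d(H)$.
The number of its vertices outside $K$ is
\[
h=\binom{d+2}2-2=\frac{d^2+3d-2}{2},\qquad\text{and}\qquad \frac{d(d+1)}2\le h\le d^2 .
\]
For $j\ge1$, let $G_j$ consist of $j$ copies of $H'$ identified along $K$.

\begin{lemma}\label{lem:fan}
The graph $G_j$ is minimally $d$-rigid, has $d+jh$ vertices, and satisfies
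\[
\log_2c_d(G_j)\le\tfrac52\,j\,(d+1)\log_2(d+2).
\]
\end{lemma}

\begin{proof}
The graph is $d$-rigid because the copies share $d$ vertices.
It has $\binom d2+jdh=d(d+jh)-\binom{d+1}2$ edges, so it is minimally $d$-rigid.

Pin the vertices of $K$ and take general edge lengths.
The clique has $2^{d-1}$ pinned positions, and sign changes of the coordinates permute them transitively.
By Lemma~\ref{lem:known}(i), each position therefore extends to each copy of $H'$ in $2c_d(H')$ ways.
The choices in different copies are independent, so $2^dc_d(G_j)=2^{d-1}(2c_d(H'))^j$.
Proposition~\ref{prop:bipartite} gives
\[
\log_2c_d(G_j)\le j\big(d-1+(2d+3)\log_2(d+2)\big).
\]
The stated bound follows because $\log_2(d+2)\ge2$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
Write $n=d+jh+l$ with $0\le l<h$.
If $j=0$, a graph built from $K_{d+1}$ by $0$-extensions has $2^{l-1}\le2^{d^2}$ realisations.
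Otherwise apply $l$ successive $0$-extensions to $G_j$.
By Lemmas~\ref{lem:known}(iii) and~\ref{lem:fan}, and since $j\le 2n/(d(d+1))$,
\[
\log_2\mu_d(n)\le\tfrac52\,j\,(d+1)\log_2(d+2)+l\le\frac{5\log_2(d+2)}{d}\,n+d^2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:real}]
In each copy of $H'$, all but one of the vertices of $B$ keep degree $d+1$ in $G_j$.
So the number of vertices of $G_j$ with degree at most $d+1$ is
\[
m\ge j\left(\binom{d+1}2-1\right)\ge\frac{jd(d+1)}4 .
\]
Lemma~\ref{lem:fan} then gives $\log_2c_d(G_j)\le 10\,m\log_2(d+2)/d$.
\end{proof}

\end{document}
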